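\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\title{General solution for extended quartic Hamiltonians\\ with any number of particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We embed the quartic H\'enon-Heiles Hamiltonians $1:6:1$, $1:6:8$ and $1:12:16$, with generic linear and inverse square terms, in three families of natural Hamiltonians with any number of particles. Two of the families carry additional cubic couplings. We integrate all three with theta functions, for all parameter values and all initial data.
\end{abstract}

\section{Introduction}

The two-particle Hamiltonians
\begin{align}
H&=\tfrac12(P_U^2+P_V^2)-\tfrac1{32}(U^4+6U^2V^2+V^4)-\tfrac c2(U^2+V^2)
+\frac{\alpha}{2U^2}+\frac{\beta}{2V^2},\label{161}\\
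H&=\tfrac12(p_u^2+p_v^2)-\tfrac1{16}(8u^4+6u^2v^2+v^4)-\tfrac c2(4u^2+v^2)
-\gamma u+\frac{\delta}{2v^2},\label{168}
\end{align}
called $1:6:1$ and $1:6:8$, have $4\times4$ Lax pairs and are canonically equivalent \cite{BEF}. Verhoeven, Musette and Conte \cite{VMC} integrated them for $\alpha=\beta$ and $\gamma\delta=0$. They later removed this restriction, and also treated the generic $1:12:16$ case, by birational maps to equations of Cosgrove \cite{CMV}. For (\ref{161})--(\ref{168}) their genus two curve depends on a root of a cubic equation. Separating coordinates in further cases are due to Sottocornola \cite{Sot}. All these results concern two particles.

With more particles, the known integrable quartic potentials include those attached to symmetric spaces \cite{FWM} and those separable in parabolic coordinates \cite{EEKL}. Homogeneous examples in three dimensions were found in \cite{DGHRS}.

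Here we consider the following systems. Let $E_1,\dots,E_k$, $k\ge0$, be a Clifford system, that is, real symmetric $n\times n$ matrices with $E_aE_b+E_bE_a=2\delta_{ab}$. Let $A$ be a real symmetric matrix. The Euclidean product being extended bilinearly to $v\in\C^n$, put
\[
r=\langle v,v\rangle,\qquad f_a=\langle E_av,v\rangle,\qquad w=\langle Av,v\rangle,
\]
\[
W_1=\tfrac1{32}\Big(2r^2-\sum f_a^2\Big),\qquad W_2=\tfrac1{32}\Big(r^2+\sum f_a^2\Big).
\]
We study the $(n+1)$-particle Hamiltonian
\begin{equation}\label{H}
\begin{split}
H={}&\tfrac12\big(p_u^2+\langle p_v,p_v\rangle\big)-\tfrac12u^4-\tfrac38u^2r-W(v)-\tfrac c2(4u^2+r)\\
&-\tfrac12uw-\tfrac12\langle Av,Av\rangle-\gamma u+\frac{\nu}{2u^2}
\end{split}
\end{equation}
in three cases, the constants not mentioned being arbitrary:
\begin{enumerate}
\item[I.] $W=W_1$, $A=\sum a_bE_b$, $\nu=0$;
\item[II.] $W=W_2$, $AE_a+E_aA=0$ for all $a$, $\nu=0$;
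\item[III.] $W=W_2$, $A=0$, $\gamma=0$.
\end{enumerate}

Inverse square terms in $v$ are included as centrifugal terms. If $H$ depends on two components of $v$ only through their radius $U$, the solutions with an extra term $\alpha/(2U^2)$ lift to solutions of (\ref{H}) with polar angle $\sqrt\alpha\int U^{-2}dt$. Thus, for $k=0$ and $n=2$, case I is (\ref{168}) and case III is the generic $1:12:16$ system. Case I with $k=1$, $E_1=\diag(1,1,-1,-1)$ and $A=aE_1$ gives
\begin{equation}\label{H3}
\begin{split}
H={}&\tfrac12(p_u^2+P_U^2+P_V^2)-\tfrac1{32}\big(16u^4+12u^2(U^2+V^2)+U^4+6U^2V^2+V^4\big)\\
&-\tfrac a2u(U^2-V^2)-2cu^2-\tfrac12(c+a^2)(U^2+V^2)-\gamma u+\frac\alpha{2U^2}+\frac\beta{2V^2}.
\end{split}
\end{equation}
This contains (\ref{161}) on $u=0$ when $a=\gamma=0$. It also contains (\ref{168}) on $U=V=v/\sqrt2$ when $a=0$ and $\alpha=\beta=\delta/4$.

Our main result is that, \emph{in the three cases and for every solution, $u^2$ and all the products $v_iv_j$ are meromorphic in the whole complex time plane. They are rational in $t$, in exponentials, and in theta functions and their derivatives with arguments linear in $t$.}

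Section \ref{s2} adapts the factorization method of \cite{RS} to spectral curves which may be singular, reducible or multiple. Section \ref{s3} gives the Lax pairs, and section \ref{s4} proves the main result. In section \ref{s5} we solve (\ref{H3}) in closed form. In section \ref{s6} we prove Liouville integrability for a subfamily of arbitrarily large dimension. Section \ref{s7} shows that, apart from a few small Clifford systems, cases I and II admit no other polynomial terms of lower degree which are even in $v$.

Several ingredients are borrowed. The quartic $r^2-2\sum f_a^2$ is that of Ferus, Karcher and M\"unzner \cite{FKM}. Clifford matrices appear in the Lax pair of the vector Hirota-Satsuma system \cite{TW}. Our three Lax pairs extend those of \cite{BEF}, \cite{EEKL} and \cite{Bak} respectively, and case II with $k=0$ is the known parabolic case. From our recollection of \cite{DGHRS}, the quartic part of (\ref{H3}) occurs there. Our contribution concerns the extended Hamiltonians (\ref{H}) and their general solution, which we have not found in the literature.

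\section{Integration of a Lax equation by factorization}\label{s2}

Consider $K'=[M,K]$, where $M$ is polynomial and $K$ is rational in $\lambda$. Assume that $M-K$ is holomorphic near $(t,\lambda)=(0,\infty)$, and call $R(t)$ its value at $\lambda=\infty$. Define
\begin{equation}\label{Psi}
\Phi'=M\Phi,\qquad g'=Rg,\qquad \Phi(0,\lambda)=g(0)=1,\qquad \Psi=g^{-1}\Phi .
\end{equation}
Put $K_0=K(0,\lambda)$. Since $K=\Phi K_0\Phi^{-1}$, the matrix $G=\Phi\exp(-tK_0)$ satisfies $G'=(M-K)G$. So $G$ is holomorphic at $\lambda=\infty$, with value $g$. For small $t$, the matrix $\Psi$ is therefore entire and invertible in $\lambda$, and
\begin{equation}\label{asy}
\Psi\exp(-tK_0)=1+O(1/\lambda).
\end{equation}
By Liouville's theorem no other entire matrix satisfies (\ref{asy}).

Let $\Gamma$ be the smooth compact model of a component of the curve $\det(s-K_0(\lambda))=0$. Denote its genus by $p$, its Abel map by $\mathcal A$ and its theta function by $\theta$ (with $\theta=1$ if $p=0$). Let $\Omega$ be a normalized integral of the second kind which has the polar parts of $s$ above $\lambda=\infty$ and no other pole. Write $2\pi i\mathbf b$ for its vector of $B$-periods. We call $\F$ the field generated over $\C$ by
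\[
t,\qquad \exp(\omega t),\qquad (\partial^{\mathbf j}\theta)(t\mathbf b+\mathbf d),
\]
for all components, all constants $\omega,\mathbf d$ and all multi-indices $\mathbf j$. It is a differential field of meromorphic functions on $\C$.

For $P=(\lambda,s)$, let $\Pi(P)$ be the spectral projector of $K_0$ on the generalized eigenspace. It is meromorphic on $\Gamma$, and
\begin{equation}\label{nil}
\exp(tK_0)\,\Pi=\exp(ts)\sum_j\frac{t^j}{j!}(K_0-s)^j\,\Pi
\end{equation}
is a finite sum. By (\ref{asy}) and (\ref{nil}), each entry of $\Psi\Pi$ is meromorphic for finite $\lambda$, and becomes meromorphic above $\infty$ after multiplication by $\exp(-ts)$. Its poles are bounded by a divisor $D$ independent of $t$, which we take of degree at least $4p$. The functions with these properties are the sections of a line bundle of degree $\deg D$. Call their space $\mathcal B_t$.

Choose $\mathbf d_1,\mathbf d_2$ so that the functions $\theta(\mathcal A(P)+\mathbf d_i)$ have disjoint zero divisors $D_i$ of degree $p$, and set
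\[
b_i(t,P)=\exp(t\Omega(P))\,\frac{\theta(\mathcal A(P)+t\mathbf b+\mathbf d_i)}{\theta(\mathcal A(P)+\mathbf d_i)} .
\]
The subspace $b_iH^0(D-D_i)$ of $\mathcal B_t$ consists of the sections vanishing at the $p$ zeros of the numerator. For small $t$ the two sets of zeros are disjoint. By the Riemann-Roch theorem each subspace has codimension $p$ and their intersection has codimension $2p$, so together they span $\mathcal B_t$.

Let $\varphi_l$ run through the products of $b_i$ with a fixed basis of $H^0(D-D_i)$, for $i=1,2$ and for all components, each product being extended by zero to the other components. Since $\Pi^2=\Pi$ and the projectors above $\lambda$ add up to $1$,
\begin{equation}\label{ansatz}
\Psi(t,\lambda)=\sum_lC_l(t)\sum_{P\text{ above }\lambda}\varphi_l(t,P)\,\Pi(P)
\end{equation}
for some matrices $C_l(t)$.

Conversely, the right-hand side of (\ref{ansatz}) equals $\Psi$ as soon as it has no finite pole and satisfies (\ref{asy}). By (\ref{nil}), these conditions bear on finitely many Laurent coefficients. They form a finite linear system for the $C_l$, with coefficients in $\F$. The system is solvable for every small $t$, so its matrix and its augmented matrix have the same rank over $\F$. Cramer's rule then gives a solution in $\F$. Therefore \emph{for each $\lambda\in\C$ the entries of $\Psi(t,\lambda)$ belong to $\F$, and they are obtained from $K_0$ by solving a finite linear system.}

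\section{Lax pairs of the extended Hamiltonians}\label{s3}

We work in the abstract Clifford algebra with generators $e_a$, which acts on $\C^n$ by $e_a\mapsto E_a$. A bar denotes the automorphism $e_a\mapsto-e_a$, and $\dagger$ the reversal of products. With $F=\sum_{a=1}^kf_ae_a$, the equations of motion are
\begin{align}
u''&=2u^3+\tfrac34ur+4cu+\gamma+\tfrac12w+\nu u^{-3},\label{equ}\\
v''&=(A^2+uA+\tfrac34u^2+c)v+\nabla W,\label{eqv}
\end{align}
where $\nabla W_1=\frac18(2r-F)v$ and $\nabla W_2=\frac18(r+F)v$.

For $x,y\in\C^n$ define
\[
x\circ y=\langle x,y\rangle+\sum_a\langle x,E_ay\rangle e_a+\sum_{a<b}\langle x,E_aE_by\rangle e_ae_b=(y\circ x)^\dagger .
\]
For every $Q=q_0+\sum q_ae_a$ one has
\begin{equation}\label{circ}
x\circ Qx=(x\circ x)Q,\qquad Qx\circ y+y\circ Qx=Q(x\circ y)+(y\circ x)Q.
\end{equation}
It suffices to check this for $Q=e_b$. A product of two or three distinct $E_a$ is antisymmetric, so both sides of the first identity equal $\langle x,x\rangle e_b+\sum_a\langle x,E_ax\rangle e_ae_b$. Both sides of the second equal $2\langle x,E_by\rangle+2\sum_a\langle x,E_bE_ay\rangle e_a$.

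By (\ref{circ}) and its reversal, every solution of $x''=Qx$ satisfies
\begin{equation}\label{S}
S[x]'=[N(Q),S[x]],\quad
S[x]=\begin{pmatrix}-x\circ x'&x\circ x\\-x'\circ x'&x'\circ x\end{pmatrix},\quad
N(Q)=\begin{pmatrix}0&1\\Q&0\end{pmatrix}.
\end{equation}
We now show in each case that (\ref{equ})--(\ref{eqv}) imply $L'=[M,L]$.

\paragraph{Case I.}
Here $A=\sum a_be_b$ has a scalar square, and $v''=Qv$ with
\[
Q=A^2+uA+\tfrac34u^2+c+\tfrac14r-\tfrac18F.
\]
Put $S=-\frac18S[v]$, $h_\pm=\pm\frac12u'+\frac14u^2+\frac18r+c+A^2$ and
\[
\varepsilon=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
T_\pm=\begin{pmatrix}\pm\frac u2-A&1\\h_\pm&\mp\frac u2-A\end{pmatrix}.
\]
The pair is
\begin{equation}\label{LI}
M=\begin{pmatrix}\frac u2+N(Q)&\varepsilon\\\lambda\varepsilon&-\frac u2+N(\bar Q)\end{pmatrix},\quad
L=\begin{pmatrix}-\frac\gamma4+S+\lambda\varepsilon&T_+\\\lambda T_-&\frac\gamma4+\bar S+\lambda\varepsilon\end{pmatrix}.
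\end{equation}
The diagonal blocks of the Lax equation follow from (\ref{S}) and from
\[
T_\pm\varepsilon-\varepsilon T_\mp=\diag(1,-1)=[N,\varepsilon].
\]
The upper right block reads
\[
T_+'=uT_++N(Q)T_+-T_+N(\bar Q)+\frac18\begin{pmatrix}r+F&0\\r'+4\gamma&F-r\end{pmatrix}.
\]
Its $(1,2)$ entry is an identity, and both diagonal entries reduce to the definition of $h_+$. The remaining entry is
\[
h_+'=uh_++\tfrac u2(Q+\bar Q)+A\bar Q-QA+\tfrac18r'+\tfrac12\gamma .
\]
Since $A\bar Q-QA=\frac14w-2uA^2$, this is (\ref{equ}). The lower left block follows by changing the signs of $u,F,w,\gamma$, which preserves (\ref{equ}).

\paragraph{Case II.}
Add to $\C^n$ a second copy of $\ker A$, on which $A=0$ and the $E_a$ act with the opposite sign. The original system is the invariant subsystem where the new coordinates vanish. Let $E_0$ exchange the two copies and be the sign of $A$ on their orthogonal complement. Then $E_0,\dots,E_k$ is a Clifford system. We use all its generators in $\circ$, while $F$ still involves only $a\ge1$.

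Let $v^{(j)}$ be the component of $v$ in the eigenspace of $A^2$ with eigenvalue $\lambda_j^2$, $\lambda_j\ge0$. This space is stable under all the $E_a$, and $A=\lambda_jE_0$ on it. Hence $v^{(j)}$ solves $x''=Q(\lambda_j)x$, where
\[
Q(\lambda)=\lambda^2+\lambda ue_0+\tfrac34u^2+c+\tfrac18B,\qquad B=r+F .
\]
Let a tilde denote the automorphism which changes the sign of $e_0$ only. We take $M=N(Q(\lambda))$ and $L=L_0+\Sigma$, with
\begin{gather}
L_0=\begin{pmatrix}\frac14u'e_0&\lambda-\frac12ue_0\\
\lambda^3+\frac12\lambda^2ue_0+\lambda h_1+h_0e_0&-\frac14u'e_0\end{pmatrix},\label{LII}\\
\Sigma=-\frac1{32}\sum_j\Big(\frac{S[v^{(j)}]}{\lambda-\lambda_j}+\frac{\widetilde S[v^{(j)}]}{\lambda+\lambda_j}\Big),\notag\\
h_1=\tfrac14u^2+c+\tfrac1{16}B,\qquad h_0=\tfrac18u^3+\tfrac1{16}(ur+w)+\tfrac12cu+\tfrac14\gamma.\notag
\end{gather}
By (\ref{S}), $L'-[M,L]$ has no finite pole, so only its polynomial part must be checked. At infinity,
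\[
\Sigma_{12}=-\tfrac1{16}(B\lambda^{-1}+we_0\lambda^{-2})+O(\lambda^{-3}).
\]
The diagonal entries of $\Sigma$ are $\mp\frac12\Sigma_{12}'+\omega$, where $\omega=O(1/\lambda)$ and the coefficient of $1/\lambda$ in $\omega$ commutes with $e_0$. The condition is therefore
\[
L_0'-[M,L_0]=\frac1{16}\begin{pmatrix}\lambda B+uBe_0+we_0&0\\
\lambda B'+(ur'+w')e_0&-\lambda B-ue_0B-we_0\end{pmatrix}.
\]
Because $e_0B+Be_0=2re_0$, the off-diagonal entries hold identically. Both diagonal entries reduce to
\[
\tfrac14u''=h_0+\tfrac38u^3+\tfrac12cu+\tfrac18ur+\tfrac1{16}w,
\]
which is (\ref{equ}).

\paragraph{Case III.}
As $Q=q_0+\sum q_ae_a$ varies, the matrices $N(Q)$ generate the Lie algebra of the matrices
$X=\left(\begin{smallmatrix}-X_1&X_2\\X_3&X_1^\dagger\end{smallmatrix}\right)$
with $X_1$ of degree at most two and $X_2,X_3$ of degree at most one in the $e_a$. This algebra contains $S[v]$. It acts by $\widehat XY=XY-Y\bar X$ on the matrices
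\[
Y=\begin{pmatrix}Z-\frac12y_1&y_0\\-\frac12y_2&Z+\frac12y_1\end{pmatrix},\qquad Z=\sum Z_ae_a.
\]
In the coordinates $(y_0,y_1,y_2,Z_a)$,
\begin{equation}\label{Nhat}
\widehat N(Q)Y=\Big(y_1,\ y_2+2q_0y_0,\ 2q_0y_1-4\sum q_aZ_a,\ q_ay_0\Big).
\end{equation}
The form $y_1^2-2y_0y_2-4\sum Z_a^2$ is preserved; this is Vahlen's classical realization of $so(k+3)$. The first row of $\widehat S[v]$ is $(-r',r,0,2f_a)$, and its third column is $(0,r,r',-\frac12f_a)^T$.

The equations of motion are $v''=Qv$ and $u''=qu+\nu u^{-3}$, with
\[
q_0=\tfrac34u^2+\tfrac18r+c,\qquad q_a=\tfrac18f_a,\qquad q=2u^2+\tfrac34r+4c.
\]
Let $\ell_i$ be the row vector of the coordinate $y_i$. Put $h=\frac12u^2+\frac14r+2c$ and
\[
S_u=\begin{pmatrix}-uu'&u^2\\-u'^2-\nu u^{-2}&uu'\end{pmatrix},\quad
T=(\ell_0^T+h\ell_2^T,\ \ell_1^T),\quad
T^*=\begin{pmatrix}\ell_1\\h\ell_0+\ell_2\end{pmatrix}.
\]
The pair is
\begin{equation}\label{LIII}
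M=\begin{pmatrix}\widehat N(Q)&\lambda\ell_2^T(1,0)\\\lambda\binom01\ell_0&N(q)\end{pmatrix},\qquad
L=\begin{pmatrix}-\frac14\widehat S[v]+\lambda^2\ell_2^T\ell_0&\lambda T\\\lambda T^*&-S_u\end{pmatrix}.
\end{equation}
At order $\lambda^0$ the Lax equation follows from (\ref{S}) and $S_u'=[N(q),S_u]$. The orders $\lambda^2$ and $\lambda^3$ vanish because $\ell_0\widehat N=\ell_1$, $\widehat N\ell_2^T=\ell_1^T$ and $\ell_0\ell_2^T=0$. At order $\lambda$, each off-diagonal block reduces to
\[
h=2q_0-u^2,\qquad q=h+2q_0+\tfrac14r,\qquad h'=uu'+\tfrac14r',\qquad q_a=\tfrac18f_a,
\]
and these relations hold.

\section{General solution for an arbitrary number of particles}\label{s4}

Take any solution which is regular at $t=0$. In each case we choose a matrix $K$ to which section \ref{s2} applies, and then recover $u,v$ from $\Psi$. We write $\rho=\exp\frac12\int_0^tu\,dt$.

\paragraph{Case I.}
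Take $K=\lambda L^{-1}$. Set $\lambda=z^4$, and conjugate by multiplying the $(i,j)$ entry of each $4\times4$ matrix by $z^{j-i}$. With $\Lambda$ the cyclic matrix $\Lambda_{i,i+1}=1$,
\[
M=z\Lambda+\tfrac u2\diag(1,1,-1,-1)+O(1/z),\qquad L=z^3\Lambda^{-1}+z^2L_2+O(z).
\]
The nonzero entries of $L_2$ are $\frac u2-A$ at $(1,3),(4,2)$ and $-\frac u2-A$ at $(2,4),(3,1)$. Hence
\[
K=z\Lambda-\Lambda L_2\Lambda+O(1/z)=M+A+O(1/z).
\]
Before conjugation this means $(M-K+A)_{ij}=O(z^{i-j-1})$. These entries are rational in $z^4$, so they are bounded at infinity, and the first row of $R$ is $(-A,0,0,0)$. The first row of $g$ is then $(\exp(-tA),0,0,0)$.

At $\lambda=0$ the matrix $M$ is block upper triangular. Every solution of $x''=Qx$ is therefore given by
\begin{equation}\label{solI}
\rho\,x(t)=\exp(-tA)\big(\Psi_{11}(t,0)x(0)+\Psi_{12}(t,0)x'(0)\big),
\end{equation}
so that $\rho x\in\F^n$. As $Q$ is symmetric, we can choose two solutions with $\langle x,y'\rangle-\langle x',y\rangle=1$ for all $t$. Then
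\begin{equation}\label{rec}
\rho^2=\langle\rho x,(\rho y)'\rangle-\langle(\rho x)',\rho y\rangle,\qquad
u=\frac{(\rho^2)'}{\rho^2},\qquad v_iv_j=\frac{(\rho v_i)(\rho v_j)}{\rho^2}
\end{equation}
all belong to $\F$.

\paragraph{Case II.}
Apply the gauge transformation
$\left(\begin{smallmatrix}1&0\\-\lambda e_0-u/2&1\end{smallmatrix}\right)$
to the pair, and take $K=L/\lambda$. Using $(\lambda-\frac u2e_0)(\lambda e_0+\frac u2)=(\lambda^2-\frac14u^2)e_0$ and $e_0Be_0=r-F$, one finds
\[
M=\begin{pmatrix}\lambda e_0+\frac u2&1\\h+\frac18F&-\lambda e_0-\frac u2\end{pmatrix},\qquad
K=\begin{pmatrix}\lambda e_0&1\\h&-\lambda e_0\end{pmatrix}+O(1/\lambda),
\]
where now $h=\frac12(u^2-u')+\frac18r+c$. The first row of $R$ is $(\frac u2,0)$, and that of $g$ is $(\rho,0)$. Every solution of $x''=Q(\lambda_j)x$, in particular $v^{(j)}$, is thus given by
\begin{equation}\label{solII}
\rho^{-1}x(t)=\Psi_{11}(t,\lambda_j)\,x(0)+\Psi_{12}(t,\lambda_j)\,\big(x'-\lambda_jE_0x-\tfrac u2x\big)(0).
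\end{equation}
The argument of (\ref{rec}), applied to $\rho^{-1}$, shows that $\rho^{-2}$, $u$ and the $v_iv_j$ belong to $\F$.

\paragraph{Case III.}
Take $K=L^2/\lambda^2$ and set $\lambda=z^5$. Call the last two coordinates $\phi_0,\phi_1$, and give $(y_0,y_1,y_2,Z_a,\phi_0,\phi_1)$ the weights $m_i=(0,2,4,2,1,3)$. After multiplying each $(i,j)$ entry by $z^{m_j-m_i}$,
\[
M=z^2\Lambda+O(z^{-2}),\qquad L=z^6\Lambda^3+O(z^2).
\]
Here $\Lambda$ is cyclic on $(y_0,y_1,y_2,\phi_0,\phi_1)$ and zero on the $Z_a$. Since $\Lambda^6=\Lambda$, the original entries satisfy $(M-K)_{ij}=O(z^{m_i-m_j-2})$. They are rational in $z^5$, hence bounded at infinity, and $R_{ij}=0$ unless $m_i\ge m_j+2$. The rows of $\Phi=g\Psi$ therefore obey
\begin{equation}\label{solIII}
\Phi_{y_0}=\Psi_{y_0},\qquad\Phi_{\phi_0}=\Psi_{\phi_0},\qquad\Phi_{Z_a}=\Psi_{Z_a}+g_a(t)\Phi_{y_0}
\end{equation}
for some scalar functions $g_a$.

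At $\lambda=0$ one has $\Phi=\diag(\mathcal O,\Phi_u)$, with $\mathcal O\in SO(k+3,\C)$. The row $\phi_0$ and its derivative give $\Phi_u$. So $q$ and $S_u=\Phi_uS_u(0)\Phi_u^{-1}$ are defined over $\F$, and $u^2,r,q_0\in\F$. By (\ref{Nhat}), the rows $y_1,y_2$ of $\mathcal O$ follow from the row $y_0$ by differentiation. For the dual quadratic form, the row $y_2$ has product $0$ with the row $Z_a$ and product $-1$ with the row $y_0$. With (\ref{solIII}) this gives $g_a\in\F$, so all the entries of $\mathcal O$ are in $\F$.

Finally, $(v,v')\in\C^{2n}$ evolves by the lift of $\mathcal O(t)$ to the spin group. The kernel of the covering is generated by $\exp(i\pi\diag(1,-1))$, which acts on $\C^{2n}$ as $-1$. The tensor square of $\C^{2n}$ is thus a representation of $SO(k+3,\C)$, and the $v_iv_j$ are polynomials in the entries of $\mathcal O$.

\medskip
Therefore, \emph{for every solution of (\ref{H}) in cases I, II and III, the functions $u^2$ and $v_iv_j$ belong to $\F$, and so does $u$ itself in cases I and II.} No genericity of the parameters or of the initial data has been used.

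\section{General solution of the three-particle Hamiltonian}\label{s5}

For (\ref{H3}) we substitute $e_1=1$ in (\ref{LI}). The matrices become $4\times4$ with scalar entries, $A=a$, and $S,\bar S$ become
\[
S_U=\frac14\begin{pmatrix}UP_U&-U^2\\C_U&-UP_U\end{pmatrix},\qquad
S_V=\frac14\begin{pmatrix}VP_V&-V^2\\C_V&-VP_V\end{pmatrix},
\]
with $C_U=P_U^2+\alpha U^{-2}$ and $C_V=P_V^2+\beta V^{-2}$. Put
\[
\alpha=-\kappa_1^2,\quad\beta=-\kappa_2^2,\quad
\mu_{1,2}=\tfrac14(-\gamma\pm\kappa_1),\quad\mu_{3,4}=\tfrac14(\gamma\pm\kappa_2).
\]
Expansion of $\det(L-\mu)$ in $2\times2$ blocks gives the plane quartic
\begin{equation}\label{curve}
\prod_{i=1}^4(\mu-\mu_i)=\lambda^3+\big(\tfrac12H-c^2-4a\mu\big)\lambda^2+\big((2c+4a^2)\mu^2+I_1\mu+I_2\big)\lambda .
\end{equation}
With $m_\pm=\mu\pm\gamma/4$, the last bracket, which defines the integrals $I_1,I_2$, is
\[
\tr\big[(m_++S_U)T_+(m_-+S_V)T_-\big]-\tfrac14U^2\big(m_-^2+\tfrac\beta{16}\big)-\tfrac14V^2\big(m_+^2+\tfrac\alpha{16}\big).
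\]
Thus $I_2$ has the leading part $P_U^2P_V^2/16$ in the momenta, and
\begin{align*}
4I_1={}&(u-2a)C_U-(u+2a)C_V-p_u(UP_U-VP_V)+\tfrac\gamma2(U^2-V^2)\\
&+\tfrac12(h_++h_-)\big((u+2a)U^2-(u-2a)V^2\big).
\end{align*}
The leading parts in the momenta show that $H,I_1,I_2$ are independent. On the submanifolds which carry (\ref{161}) and (\ref{168}), $I_1$ vanishes and $H,I_2$ remain independent.

Assume that the $\mu_i$ are distinct. The curve is then smooth at the four points $P_i=(0,\mu_i)$, and it is smooth at its single point at infinity. For $\lambda\ne0$ it is the level $I_2$ of a regular function. So, the other coefficients being fixed, it is smooth of genus three except for finitely many values of $I_2$, which we exclude.

In terms of the first component $\psi$ of $\phi$, the system $\phi'=M\phi$ reads
\[
\mathcal L_2\mathcal L_1\psi=\lambda\psi,\qquad
\mathcal L_1=(\partial-\tfrac u2)^2-Q,\qquad\mathcal L_2=(\partial+\tfrac u2)^2-\bar Q,
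\]
and the third component is $\mathcal L_1\psi$. The first component of $L\phi$ is $\mathcal N\psi$, where $\mathcal N$ is a monic third order operator independent of $\lambda$. By the Lax equation, $\mathcal N$ preserves every eigenspace of $\mathcal L_2\mathcal L_1$. The two operators therefore commute, and their spectral curve is (\ref{curve}).

Their orders are coprime, the curve is smooth, and $\mathcal L_2\mathcal L_1$ has no $\partial^3$ term. Under these conditions Krichever's theorem \cite{Kri} states that, for some $\mathbf d\in\C^3$, the common eigenfunction at $P$ is proportional to
\begin{equation}\label{BA}
\psi(t,P)=\exp(t\Omega(P))\,\frac{\theta(\mathcal A(P)+t\mathbf b+\mathbf d)}{\theta(t\mathbf b+\mathbf d)}.
\end{equation}
Here $\mathcal A(\infty)=0$, and $\Omega=z+O(1/z)$ with $\lambda=z^4$ and $\mu\sim z^3$.

Let $\psi_i=\psi(t,P_i)$, and let $\Delta_{ij\dots}$ be the Wronskian of $\psi_i,\psi_j,\dots$. At $\lambda=0$ the matrix $L$ is block triangular. At $P_1,P_2$ the last two components of $\phi$ vanish, and the first two form an eigenvector of $S_U$ with eigenvalue $\pm\kappa_1/4$. Hence
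\[
\mathcal L_1\psi_{1,2}=0,\qquad\frac{\psi_{1,2}'}{\psi_{1,2}}=\frac u2+\frac{P_U}U\mp\frac{\kappa_1}{U^2}.
\]
It follows that $\Delta_{12}'=u\Delta_{12}$ and $\Delta_{12}=2\kappa_1\psi_1\psi_2/U^2$.

At $P_3,P_4$ the same argument applies to $S_V$ and to $\chi_j=\mathcal L_1\psi_j=\Delta_{12j}/\Delta_{12}$. By Jacobi's identity, the Wronskian of $\chi_3,\chi_4$ is $\Delta_{1234}/\Delta_{12}$. Therefore \emph{the general solution of (\ref{H3}) is}
\begin{equation}\label{sol3}
u=\frac{\Delta_{12}'}{\Delta_{12}},\qquad
U^2=2\kappa_1\frac{\psi_1\psi_2}{\Delta_{12}},\qquad
V^2=2\kappa_2\frac{\Delta_{123}\,\Delta_{124}}{\Delta_{12}\,\Delta_{1234}},
\end{equation}
\emph{with the six constants $H,I_1,I_2,\mathbf d$.} The values excluded above are covered by section \ref{s4}.

The formulas (\ref{sol3}) include (\ref{161}) for $\alpha\beta(\alpha-\beta)\ne0$ and (\ref{168}) for $\gamma\delta(\delta+4\gamma^2)\ne0$. In these two cases they make explicit the linearization pointed out in \cite{BEF}. The genus is one more than in \cite{CMV}, but the coefficients of the curve are polynomial in the parameters and the first integrals.

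\section{Liouville integrability of a $(2m+1)$-particle Hamiltonian}\label{s6}

The cubic terms break the rotational symmetry of $W$. Case II with $k=1$ and $v=(x,y)\in\mathbb R^m\times\mathbb R^m$ contains the potential
\begin{equation}\label{Hm}
\begin{split}
&-\tfrac1{16}\big(8u^4+6u^2(|x|^2+|y|^2)+|x|^4+|y|^4\big)-u\sum_j\lambda_jx_jy_j\\
&\qquad-\tfrac12\sum_j(c+\lambda_j^2)(x_j^2+y_j^2)-2cu^2-\gamma u .
\end{split}
\end{equation}
Assume $0<\lambda_1<\dots<\lambda_m$ and $\gamma\ne0$. Represent $e_0,e_1$ in (\ref{LII}) by the Pauli matrices $\sigma_3,\sigma_1$. The residues of $\tr L^2$ and $\tr L^4$ at the $\lambda_j$ are $2m$ polynomial first integrals.

To prove independence, work modulo terms of order four in $(v,p_v)$. The blocks of $L$ which connect $e_0=1$ with $e_0=-1$ are of order two, so they do not contribute. The diagonal blocks $L_\pm$ are traceless. With $d_\pm=-\det L_\pm$,
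\[
\tr L^2=2(d_++d_-),\qquad\tr L^4=2(d_+^2+d_-^2).
\]
At $v=p_v=0$, $d_\pm$ equals $d_\pm^0=\lambda^4+c\lambda^2\pm\frac14\gamma\lambda+\frac18H$. The residue $J_j^\pm$ of $d_\pm$ at $\lambda_j$ is a quadratic form in $\xi=(x_j\pm y_j)/\sqrt2$ and $\xi'$, in which $\xi'^2$ has the coefficient $(\lambda_j\mp u/2)/16$. The two integrals attached to $\lambda_j$ thus begin with
\[
2(J_j^++J_j^-),\qquad4\big(d_+^0(\lambda_j)J_j^++d_-^0(\lambda_j)J_j^-\big).
\]
Since $d_+^0-d_-^0=\gamma\lambda_j/2\ne0$ at $\lambda_j$, the Jacobian of $H$ and the $2m$ integrals with respect to the momenta has a nonzero lowest order term.

To prove involution, write $\gamma=-2u_0^3-4cu_0$. The equilibrium $u=u_0$, $v=0$ has the squared exponents
\[
4c+6u_0^2,\qquad c+\lambda_j^2\pm\lambda_ju_0+\tfrac34u_0^2 .
\]
For generic $u_0$ these functions of $c$ have distinct zeros. Their square roots are then independent over $\mathbb Q$ for all but countably many $c$. At such a nonresonant equilibrium every analytic first integral is a formal series in the Birkhoff actions \cite{SM}, so any two integrals commute. The brackets are polynomial in $c,\gamma$, hence they vanish identically. Therefore \emph{the natural Hamiltonian with potential (\ref{Hm}) is Liouville integrable for every $m$.}

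\section{Completeness of the extended Hamiltonians}\label{s7}

Let $W=W_1$ or $W_2$. Assume $n\ge4k$, and $E_1\ne\pm1$ if $k=1$. Add to the quartic part of (\ref{H}) any real polynomial in $u,v$ of degree at most three which is even in $v$. A translation of $u$ removes the term $u^3$. The equations of motion are then (\ref{equ}) with $\nu=0$, and
\[
v''=(C+uA+\tfrac34u^2)v+\nabla W,
\]
where $A$ and $C$ are arbitrary symmetric matrices. Suppose that $u$ and the $v_iv_j$ are single valued for every solution.

The scaling $(t,u,v)\to(\epsilon t,\epsilon^{-1}u,\epsilon^{-1/2}v)$ makes the system polynomial in $\epsilon$. At $\epsilon=0$ it has the solution $u=1/t$, $v=\xi t^{-1/2}$, for any $\xi\in\C^n$. By Painlev\'e's $\alpha$-lemma \cite{Con}, the coefficients of the expansions of $u$ and $v_iv_j$ in $\epsilon$ must be single valued. So no logarithm may be needed in
\[
u=t^{-1}+u_0+u_1t+\cdots,\qquad v=t^{-1/2}(\xi+\eta t+\zeta t^2+\cdots).
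\]
From now on $r,w,f_a,W$ are evaluated at $\xi$. With $\Theta=W-\frac3{64}r^2+\frac12w$, the first orders give
\[
u_0=-\tfrac18r,\qquad\eta=-\nabla\Theta,\qquad u_1=-\tfrac14\langle\xi,\eta\rangle-\tfrac1{12}w-\tfrac23c .
\]
The coefficient $\zeta$ is resonant. The absence of a logarithm requires
\[
\tfrac32u_0\eta+\tfrac34(u_0^2+2u_1)\xi+W''\eta+A\eta+u_0A\xi+C\xi=0,
\]
where $W''$ is the Hessian. The left-hand side is a gradient, and the condition integrates to
\[
\langle\nabla\Theta,\nabla\Theta\rangle=\tfrac1{256}r^3-\tfrac18rw+\langle(C-c)\xi,\xi\rangle .
\]
The terms of degree six cancel identically. Those of degree two give $C=A^2+c$. Those of degree four give
\begin{equation}\label{syz}
\sum_af_a\langle A\xi,E_a\xi\rangle=
\begin{cases}rw&\text{if }W=W_1,\\0&\text{if }W=W_2.\end{cases}
\end{equation}

The quadrics $f_0=r,f_1,\dots,f_k$ form a regular sequence. This is clear for $k=0$, and for $k=1$ because $r\pm f_1$ involve disjoint sets of variables. For $k\ge2$, their gradients are dependent only on the kernels of the nonzero matrices $s_0+\sum s_aE_a$ with $s_0^2=\sum s_a^2$. Each kernel has dimension $n/2$, so their union has dimension at most $n/2+k-1\le n-k-1$. The common zero set of the quadrics thus has codimension $k+1$, as required.

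Consequently every relation $\sum_{a=0}^kg_af_a=0$ with quadratic $g_a$ has the form $g_a=\sum_b\omega_{ab}f_b$, with $\omega$ constant and antisymmetric. Apply this to (\ref{syz}). For $W_1$, the coefficient of $f_0$ shows that $A$ is a linear combination of the $E_b$. For $W_2$, it gives $\omega_{0b}=0$, and then
\[
AE_a+E_aA=2\sum_{b\ge1}\omega_{ab}E_b.
\]
The left-hand side commutes with $E_a$ and the right-hand side anticommutes with it, so both vanish.

Together with section \ref{s4}, this proves that \emph{$u$ and the $v_iv_j$ are single valued for every solution if and only if the Hamiltonian belongs to case I or II, up to a translation of $u$ and an additive constant.}

\section{Conclusion}

The generic $1:6:1$, $1:6:8$ and $1:12:16$ systems belong to three infinite families of quartic Hamiltonians whose solutions are all expressed with theta functions and their degenerations. The first two are restrictions of the single Hamiltonian (\ref{H3}). Their points $P_i$ have $\mu=\pm\kappa_1/4,\pm\kappa_2/4$ and $\mu=\pm(2\gamma\pm\sqrt{-\delta})/8$ respectively. These two sets coincide for $\gamma=(\kappa_1+\kappa_2)/2$ and $\delta=-(\kappa_1-\kappa_2)^2$, which is the relation between the parameters in the canonical transformation used in \cite{VMC}.

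For general $k$ and $n$, our solution is given by the finite linear system of section \ref{s2}, and we have not reduced it to a formula as short as (\ref{sol3}). Liouville integrability has been proved here only for (\ref{Hm}). We have not decided whether $W_1$ admits the term $\nu u^{-2}$ for every $k$.

\begin{thebibliography}{99}

\bibitem{Bak} S.~Baker, PhD thesis, University of Leeds (1995).

\bibitem{BEF} S.~Baker, V.~Z.~Enolskii and A.~P.~Fordy, Integrable quartic potentials and coupled KdV equations, Phys. Lett. A {\bf 201} (1995) 167--174. hep-th/9504087.

\bibitem{Con} R.~Conte, in \emph{The Painlev\'e property, one century later}, ed. R.~Conte (Springer, New York, 1999) 77--180. solv-int/9710020.

\bibitem{CMV} R.~Conte, M.~Musette and C.~Verhoeven, Completeness of the cubic and quartic H\'enon-Heiles Hamiltonians, Theor. Math. Phys. {\bf 144} (2005) 888--898. nlin.SI/0507011.

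\bibitem{DGHRS} B.~Dorizzi, B.~Grammaticos, J.~Hietarinta, A.~Ramani and F.~Schwarz, New integrable three-dimensional quartic potentials, Phys. Lett. A {\bf 116} (1986) 432--436.

\bibitem{EEKL} J.~C.~Eilbeck, V.~Z.~Enolskii, V.~B.~Kuznetsov and D.~V.~Leykin, Linear $r$-matrix algebra for systems separable in parabolic coordinates, Phys. Lett. A {\bf 180} (1993) 208--214.

\bibitem{FKM} D.~Ferus, H.~Karcher and H.-F.~M\"unzner, Cliffordalgebren und neue isoparametrische Hyperfl\"achen, Math. Z. {\bf 177} (1981) 479--502.

\bibitem{FWM} A.~P.~Fordy, S.~Wojciechowski and I.~Marshall, A family of integrable quartic potentials related to symmetric spaces, Phys. Lett. A {\bf 113} (1986) 395--400.

\bibitem{Kri} I.~M.~Krichever, Integration of nonlinear equations by the methods of algebraic geometry, Funct. Anal. Appl. {\bf 11} (1977) 12--26.

\bibitem{RS} A.~G.~Reyman and M.~A.~Semenov-Tian-Shansky, Reduction of Hamiltonian systems, affine Lie algebras and Lax equations II, Invent. Math. {\bf 63} (1981) 423--432.

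\bibitem{SM} C.~L.~Siegel and J.~K.~Moser, \emph{Lectures on celestial mechanics} (Springer, Berlin, 1971).

\bibitem{Sot} N.~Sottocornola, J. Nonlinear Math. Phys. {\bf 28} (2021) 303--308; Ital. J. Pure Appl. Math. {\bf 49} (2023) 560--566.

\bibitem{TW} T.~Tsuchida and T.~Wolf, Classification of polynomial integrable systems of mixed scalar and vector evolution equations. I, J. Phys. A {\bf 38} (2005) 7691--7733. nlin.SI/0412003.

\bibitem{VMC} C.~Verhoeven, M.~Musette and R.~Conte, General solution for Hamiltonians with extended cubic and quartic potentials, Theor. Math. Phys. {\bf 134} (2003) 128--138. nlin.SI/0301011.

\end{thebibliography}

\end{document}
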